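\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}\newcommand{\cR}{\mathcal R}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Tr}{Tr}

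\title{\bf On dual Lax pairs for elliptic and non-ultralocal $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avan and Caudrelier proved that each zero curvature equation of the ${\rm sl}(2,\CC)$ AKNS hierarchy is Hamiltonian in either of its two independent variables, with the same rational $r$-matrix. We prove this duality for splittings of twisted, multi-point loop algebras of any rank. These include rational, trigonometric and elliptic $r$-matrices and their non-ultralocal versions with a twist function. We show that: (i) the $r$-matrix bracket restricts to the phase space of a Lax matrix if and only if two explicit linear conditions hold; (ii) in the non-ultralocal case the phase space must in general contain extra fields, on which duality acts by a Legendre transformation; (iii) the two dual brackets define one and the same Hamiltonian structure of the PDE; (iv) iterated dualities close. The examples are the second bracket of the nonlinear Schr\"odinger hierarchy, the anisotropic Landau--Lifshitz equation and the principal chiral model.
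\end{abstract}

\section{Introduction}

A zero curvature equation $[\partial_x-V_x,\partial_t-V_t]=0$ treats $x$ and $t$ alike, whereas a Hamiltonian formulation singles out one of them. It was observed in \cite{CK,ACDK} that for the nonlinear Schr\"odinger (NLS) equation either choice is possible, and that $V_x$ and $V_t$ then obey Poisson algebras with the same classical $r$-matrix. Avan and Caudrelier \cite{AC} proved this for every pair of times of the ${\rm sl}(2,\CC)$ AKNS hierarchy, starting from the construction of Flaschka, Newell and Ratiu (FNR) \cite{FNR}. They left three questions open. Does the duality hold for trigonometric, elliptic and non-ultralocal $r$-matrices? In what sense is the $r$-matrix covariant? Does the process of repeated dualisation close?

The present paper gives an answer to each. The input, described in Section \ref{sec:alg}, is a splitting $\cL=\cL_+\oplus\cL_-$ of a loop algebra, an invariant bilinear form, and a family of times $t_i$. The subalgebras need not be isotropic, so the $r$-matrix need not be skew-symmetric. The argument has four steps.

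\medskip\noindent{\bf Step 1} (Section \ref{sec:phase}) {\bf The phase spaces.}
To each regular time $t_i$ we attach finitely many fields and a Lax matrix $V_i$. Theorem \ref{thm:poisson} gives necessary and sufficient conditions for the $r$-matrix bracket to restrict to these fields. The subalgebra $\cL_+$ must be coisotropic, and the poles of $V_i$ must be of sufficiently high order. Both conditions hold for every skew-symmetric $r$. For other $r$ the FNR constraints used in \cite{AC} are in general incompatible with the bracket, and a specific set of them has to be released.

\medskip\noindent{\bf Step 2} (Section \ref{sec:flows}) {\bf The flows.}
Formal diagonalisation of $\partial_i-V_i$ produces commuting local Hamiltonians and the Lax partners of $V_i$ (Theorem \ref{thm:flows}).

\medskip\noindent{\bf Step 3} (Section \ref{sec:dual}) {\bf Duality.}
The hierarchies based on $t_i$ and $t_j$ are related by an invertible differential substitution $\Phi_{ij}$, and $\Phi_{ij}\Phi_{jk}=\Phi_{ik}$ (Theorem \ref{thm:dual}). This contains the main theorem of \cite{AC} and settles the closure question.

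\medskip\noindent{\bf Step 4} (Section \ref{sec:cov}) {\bf Covariance.}
The two brackets assign the same linearised solution to every conserved linear current (Theorem \ref{thm:cov}). In particular, each conservation law generates the same symmetry in both pictures.

\medskip
The following diagram summarises the construction.
\[
\begin{array}{ccccc}
V_i&\xleftarrow{\ \text{choose }t_i\ }&\cL=\cL_+\oplus\cL_-&\xrightarrow{\ \text{choose }t_j\ }&V_j\\
\downarrow&&&&\downarrow\\
\{~,~\}_i\,,\ H_i^{(j)}&\longrightarrow&\fbox{same PDE, same Hamiltonian structure}&\longleftarrow&\{~,~\}_j\,,\ H_j^{(i)}
\end{array}
\]

We now compare these results with earlier work, which falls into two groups.

$\bullet$ Dual brackets have been found for individual ultralocal models, among them sine-Gordon \cite{C}, vector NLS \cite{ZLG} and the isotropic Landau--Lifshitz equation \cite{Fi}. Caudrelier and Stoppato constructed covariant Poisson brackets of $r$-matrix form for sine-Gordon, NLS and mKdV \cite{CS1}, and then for the whole AKNS hierarchy \cite{CS2}. With Vicedo they treated the Zakharov--Mikhailov models \cite{CSV1}, where the non-ultralocal case is singled out as unsolved. The most general framework we know of is \cite{CSV2}, which gives Lagrangian multiforms for rational and trigonometric hierarchies of higher rank. All of these works assume a skew-symmetric $r$-matrix. To our knowledge, the duality theorem is new for elliptic and for non-ultralocal hierarchies, and so is Step 4.

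$\bullet$ Our tools are classical. The $R$-bracket and its central extension come from \cite{STS,RSTS}, and elliptic splittings from \cite{RSTS2}. For skew-symmetric $r$, Step 1 is their coadjoint orbit construction. The non-ultralocal bracket is Maillet's \cite{M}, and its description through a twisted bilinear form is in \cite{RSTS,V}. Local Hamiltonians attached to the zeros of a twist function appear in \cite{LMV,DLMV}. Formal diagonalisation follows \cite{DS}. The idea of regarding the dressing factor as a coordinate system on the jet space appears in \cite{FF}. Step 4 uses the coordinate-free view of Hamiltonian structures developed in \cite{KKVV}. For systems of hydrodynamic type and their deformations, the exchange of $x$ and $t$ is studied in \cite{P,XZ,LWZ}. Our extra fields form a subsystem of hydrodynamic type.

\section{Algebraic construction of the hierarchies}\label{sec:alg}

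\subsection{Splittings and $r$-matrices}\label{sec:split}

Let $\fg$ be a finite-dimensional complex Lie algebra with a nondegenerate invariant symmetric form $\langle~,~\rangle$, and let $\Sigma$ be a finite set of points. For each $a\in\Sigma$ fix an isometric automorphism $\tau_a$ of $\fg$ of finite order, a root of unity $\epsilon_a$ of the same order, and a nonzero formal Laurent one-form $\omega_a$ in a variable $z_a$, invariant under $z_a\mapsto\epsilon_az_a$. Put
\begin{equation}
\cL=\bigoplus_{a\in\Sigma}\{X\in\fg((z_a)):X(\epsilon_az_a)=\tau_aX(z_a)\},\qquad
(X,Y)=\sum_{a\in\Sigma}\res\,\langle X,Y\rangle\,\omega_a .
\end{equation}
By \emph{degree} we mean the exponent of $z_a$. Superscripts, as in $\cL^0$ and $\cL^{>0}$, restrict the degree. The form identifies $\cL$ with the space of linear functionals on $\cL$ that vanish on $\cL^{>N}$ for some $N$.

\begin{definition}
A splitting is a decomposition $\cL=\cL_+\oplus\cL_-$ into subalgebras such that $\cL_-=\fp\oplus\cL^{>0}$ for a subalgebra $\fp\subset\cL^0$. It is coisotropic if $\cL_+^\perp\subset\cL_+$.
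\end{definition}

Let $P_\pm$ be the projectors. They are continuous, so they have adjoints $P_\pm^*$, and $\cL=\cL_+^\perp\oplus\cL_-^\perp$. Here $P_-^*$ projects on $\cL_+^\perp$ and $P_+^*$ projects on $\cL_-^\perp$. We have $\cL_\pm^{\perp\perp}=\cL_\pm$ and $[\cL_\pm,\cL_\pm^\perp]\subset\cL_\pm^\perp$.

Let $V(x)$ be an $\cL$-valued field, and put $D=\partial_x-\ad V$. Fields are periodic, so that integrals of total derivatives vanish. The $R$-bracket of two functionals with gradients $F$ and $G$ is $\int(F,\Pi G)\,dx$, where
\begin{equation}\label{Pi}
\Pi=P_+^*DP_+-P_-^*DP_-=DP_+-P_-^*D=P_+^*D-DP_- .
\end{equation}
The three expressions agree because $P_++P_-=1$. For the linear functionals $\ell_F=\int(F,V)\,dx$, and with $F_\pm=P_\pm F$, the bracket reads
\begin{equation}\label{linear}
\{\ell_F,\ell_G\}=\ell_{[F_+,G_+]-[F_-,G_-]}+\int\big((F_+,\partial_xG_+)-(F_-,\partial_xG_-)\big)dx .
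\end{equation}
This is a central extension of the current algebra of $\cL_+\oplus\cL_-^{\rm op}$, so the Jacobi identity holds \cite{RSTS}.

Define $r_{12}$ and $r_{21}$ as the kernels of $P_+$ and $-P_-^*$, that is, $P_+F=(r_{12},F_2)_2$ and $-P_-^*F=(r_{21},F_2)_2$. Since $-P_-^*=P_+^*-1$, the second kernel is the transpose of the first, expanded in the same region of the spectral parameters as the first. Then \eqref{Pi} is the operator form of
\begin{equation}\label{Maillet}
\{V_1(x),V_2(y)\}=\big([r_{12},V_1(x)]-[r_{21},V_2(x)]\big)\delta(x-y)+(r_{12}+r_{21})\,\delta'(x-y),
\end{equation}
where the indices $1,2$ label tensor factors. We call $r$ \emph{skew} if $r_{12}+r_{21}=0$, or equivalently $\cL_\pm^\perp=\cL_\pm$. In that case \eqref{Maillet} is the ultralocal Sklyanin bracket.

The following standard splittings are coisotropic. The first three are skew.
\begin{itemize}
\item[(a)] $\Sigma=\{\infty\}$, $z=\lambda^{-1}$, $\cL_+=\fg[\lambda]$, $\fp=0$ and $\omega=z^{-2}dz$. For $\fg={\rm sl}(2,\CC)$ this is the setting of \cite{AC}.
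\item[(b)] Let $\fg$ be simple with Casimir tensor $\mathsf t$. Let $r(z,w)$ be a skew solution of the classical Yang--Baxter equation equal to $\mathsf t/(z-w)$ plus a power series. The image of $F\mapsto\res_w\langle r(z,w),F(w)\rangle_2\,dw$ is an isotropic subalgebra complementary to $\fg[[z]]$ (see \cite{ES}). This covers the rational, trigonometric and elliptic solutions of \cite{BD}. With several points, $\cL_+$ may consist of the rational functions with poles in $\Sigma\subset\CC$ that vanish at infinity, or of their quasi-periodic elliptic analogues \cite{RSTS2}.
\item[(c)] $\Sigma=\{0,\infty\}$, $\omega=d\lambda/\lambda$, $\cL_+$ the Laurent polynomials equivariant under a Coxeter automorphism $\tau$, and $\fp=\{(y,-y):y\in\fg^\tau\}$. This gives sine-Gordon and the affine Toda theories.
\item[(d)] Start from a skew splitting with form $\omega^0$ and $r$-matrix $r^0$. Take a scalar function $\chi$, not identically zero at any point of $\Sigma$, with $\chi\cL_+\subset\cL_+$. For $\omega=\chi^{-1}\omega^0$ we get $\cL_\pm^\perp=\chi\cL_\pm$ and $r_{12}(\lambda,\mu)=r^0_{12}(\lambda,\mu)\chi(\mu)$. This is the non-ultralocal $r$-matrix with twist function $\chi^{-1}$.
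\end{itemize}

\subsection{Times}

For each $a$ choose a $\tau_a$-stable orthogonal decomposition $\fg=\fh_a\oplus\fm_a$ in which $\fh_a$ is a subalgebra. It induces an orthogonal decomposition $\cL=\cH\oplus\cM$ with $[\cH,\cM]\subset\cM$. We write $X=X_\cH+X_\cM$, denote the centre of $\cH$ by $\cZ$, and put
\[
\cH_-=\cH\cap\cL_-,\qquad \cM_-=\cM\cap\cL_-,\qquad \cK=\cH_-\cap\cL_-^\perp .
\]
Throughout the paper we assume that
\begin{equation}\label{standing}
\cL_-=\cH_-\oplus\cM_-,\qquad \cH\cap\cL_-^\perp=U\oplus\cK\quad\text{for some subspace }U\subset\cZ .
\end{equation}
The first condition holds if $\fp=0$ or $\fp=\cL^0$. It also holds in (c) when $\fh_a$ is the centraliser of a cyclic element, since then $\fp\subset\cM$. It implies that $\cL_-^\perp$ splits along $\cH\oplus\cM$ too. The second condition holds if the $\fh_a$ are abelian, and it holds with $U=0$ if $r$ is skew.

The space $U$ is finite-dimensional and $U\cap\cL_-=0$. The form is nondegenerate on $U$, because an element of $U$ orthogonal to $U$ is orthogonal to all of $\cL_-^\perp$, and so lies in $\cL_-$. For $w\in\cH\cap\cL_-^\perp$ we write $\bar w$ for its component in $U$.

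\begin{definition}\label{def:times}
Let $\cU$ be a complex ball of dimension $\dim U$, with coordinates $u$. A system of times is a family
\[
\Lambda_i(u)=X_i+v_i(u),\qquad X_i\in\cZ,\quad v_i:\cU\to U\ \text{holomorphic},
\]
such that all the one-forms $(v_j,dv_i)$ are closed. We write $(v_j,dv_i)=df_{ij}$.

The time $t_i$ is regular if $dv_i$ is everywhere invertible and, for each $a\in\Sigma$, the series $\Lambda_i(u)$ has a leading term $\kappa_a(u)z_a^{-n_a}$, with $n_a\ge1$ independent of $u$ and $\ad\kappa_a(u)$ invertible on $\fm_a$. A regular time is admissible if, for all $u$,
\begin{equation}\label{adm}
\cM\cap\cL_-^\perp\subset[\Lambda_i,\cM_-].
\end{equation}
\end{definition}

For a regular time, $\ad\Lambda_i$ is invertible on $\cM$ and its inverse raises the degree by $n_a$. With $n=(n_a)$ we therefore have
\begin{equation}\label{contain}
[\Lambda_i,\cM^{>0}]=\cM^{>-n}\supset\cM^{\ge0}\supset\cM_- .
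\end{equation}
If $r$ is skew, then $\cU$ is a point, any family of elements of $\cZ$ is a system of times, and every regular time is admissible. If $\fp=\cL^0$, then \eqref{adm} holds as soon as each $n_a$ is at least the order of vanishing of $\omega_a$.

Let $t_i$ be regular and write $dv_j=C_j\,dv_i$ with $C_j(u)\in{\rm End}\,U$. The closedness conditions say that all $C_j$ and all $C_jC_k$ are self-adjoint. Equivalently, \emph{the $C_j$ are self-adjoint and commute}. For two times this means that locally $v_j=\operatorname{grad}f(v_i)$, with $f$ an arbitrary function. One can then take $f_{ij}=f$, and for $f_{ji}$ its Legendre transform $(v_i,v_j)-f$.

Finally, let $G^0$ be the simply connected group of $\fp$. The group $G^0\ltimes\exp\cL^{>0}$ acts on $\cL$ by $\Ad$, preserving the form, $\cL_-$ and $\cL_-^\perp$. Fix an embedded ball $B\subset G^0$ such that $p^{-1}T_pB\oplus(\fp\cap\cH)=\fp$ for all $p\in B$. Such a ball passes through every point of $G^0$. We use the dressing factors
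\[
g=p\,e^m,\qquad p\in B,\quad m\in\cM^{>0}.
\]
The degree zero part of $g^{-1}\delta g$ is $p^{-1}\delta p$. Its part of degree $d>0$ is $\delta m_d$ plus terms involving $\delta p$ and the $\delta m_l$ with $l<d$. Hence
\begin{equation}\label{bij}
\delta g\mapsto(g^{-1}\delta g)_\cM\quad\text{is a bijection onto }\cM_- .
\end{equation}

\section{From one Lax matrix to another: transfer of the Hamiltonian structure}

\subsection{The phase space of a time and its $r$-matrix structure}\label{sec:phase}

Fix a regular time $t_i$. We first describe the orbit of $\Lambda_i$.

\begin{lemma}\label{lem:orbit}
The map $m\mapsto q=(e^{\ad m}\Lambda_i)_\cM$ is a bijection from $\cM^{>0}$ to $\cM^{>-n}$, and
\[
e^{\ad m}\Lambda_i=\Lambda_i+q+\alpha(q),\qquad \alpha(q)\in\cH^{>-n}.
\]
The coefficient of degree $d$ in $\alpha(q)$ is a polynomial without constant term in the coefficients of $q$ of degree $<d$, and is holomorphic in $u$. These elements make up the whole orbit of $\Lambda_i$ under $\exp\cL^{>0}$.
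\end{lemma}
\begin{proof}
Work at one point $a$. The coefficient of degree $d-n_a$ in $e^{\ad m}\Lambda_i-\Lambda_i$ is $[m_d,\kappa_a]\in\fm_a$ plus a polynomial without constant term in $m_1,\dots,m_{d-1}$. Induction on $d$ gives the first two claims. The same kind of induction factors any element of $\exp\cL^{>0}$ as $e^me^y$ with $y\in\cH^{>0}$, and $e^{\ad y}$ fixes $\Lambda_i$.
\end{proof}

\begin{definition}
The fields of the time $t_i$ are the coordinates $(p,u,q)$ on the finite-dimensional manifold $\cO_i=B\times\cU\times(\cM^{>-n}/\cM_-)$. The Lax matrix is
\begin{equation}
V_i=P_+\Ad_p\big(\Lambda_i(u)+q+\alpha(q)\big).
\end{equation}
We denote by $\cB_i$ the differential algebra of functions that are holomorphic in $(p,u)$ and polynomial in $q$ and in the $\partial_i$-derivatives of $p,u,q$.
\end{definition}

The Lax matrix is well defined, since changing $q$ by an element of $\cM_-$ changes $\alpha(q)$ only in positive degrees. From now on, series may have coefficients in $\cB_i$ or in a commutative algebra over it. Derivations are understood to obey the chain rule on functions of $(p,u)$.

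\begin{lemma}\label{lem:tangent}
Let $g=pe^m$, where $m$ corresponds to any representative of $q$. Put
\[
\cE_i=\cH_-\oplus U\oplus[\Lambda_i,\cM_-],\qquad \cN_i=(\ad\Lambda_i|_\cM)^{-1}(\cM\cap\cL_-^\perp).
\]
The map $V_i:\cO_i\to\cL_+$ is an immersion. Its tangent space $\cT_i$ satisfies
\begin{equation}\label{tangent}
\cT_i=\cL_+\cap\Ad_g\cE_i,\qquad \cT_i^\perp=\cL_+^\perp\oplus\Ad_g\cE_i^\perp,\qquad \cE_i^\perp=\cK\oplus\cN_i\subset\cL_-^\perp .
\end{equation}
\end{lemma}
\begin{proof}
Varying $V_i=P_+\Ad_g\Lambda_i$ gives
\begin{equation}\label{cong}
\Ad_g^{-1}\delta V_i\equiv[(g^{-1}\delta g)_\cM,\Lambda_i]+\delta v_i\pmod{\cL_-}.
\end{equation}
By \eqref{bij}, $\cT_i=P_+\Ad_g\cE_i$. By \eqref{contain}, $\cE_i\supset\cL_-$. This gives the first formula and the inclusion $\cE_i^\perp\subset\cL_-^\perp$. Next, $F\in\cT_i^\perp$ if and only if $P_+^*F\in\Ad_g\cE_i^\perp$, which is the second formula. The third follows from the invariance of the form and its nondegeneracy on $U$.

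The $\cH$-part of \eqref{cong} recovers $\delta v_i$, and hence $\delta u$, from $\delta V_i$. By \eqref{contain}, the $\cM$-part recovers $(g^{-1}\delta g)_\cM$ modulo $\cM^{>0}$, and hence $\delta p$. Finally $\delta q$ is recovered by varying
\begin{equation}\label{qV}
q=(\Ad_p^{-1}V_i)_\cM\bmod\cM_- .
\end{equation}
Thus $V_i$ is an immersion.
\end{proof}

These inversion formulas have coefficients in $\cB_i$. Therefore \emph{a derivation that commutes with $\partial_i$ is determined by its value on $V_i$, and this value may be any element of $\cT_i$.} Likewise, every local functional has a gradient with coefficients in $\cB_i$, unique modulo $\cT_i^\perp$.

The next lemma is the diagonalisation of \cite{DS}. It takes the place of the map $\Psi_k$ of \cite{AC}.

\begin{lemma}\label{lem:dress}
There is a unique $g_i=pe^m$, with $m\in\cM^{>0}$ having coefficients in $\cB_i$, such that
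\[
h_i:=\Ad_{g_i}^{-1}V_i-g_i^{-1}\partial_ig_i\in\cH .
\]
Uniqueness persists after applying any homomorphism of differential algebras to $\cB_i$. Moreover $h_i\in\Lambda_i+\cH_-$ and $V_i=P_+\Ad_{g_i}\Lambda_i$.
\end{lemma}
\begin{proof}
We have $\Ad_p^{-1}V_i-p^{-1}\partial_ip\in\Lambda_i+\cL^{>-n}$. So at the point $a$, the $\cM$-part of $h_i$ in degree $d-n_a$ is $[\kappa_a,m_d]$ plus an expression in the fields, in $m_1,\dots,m_{d-1}$ and in their derivatives. Setting it to zero determines the $m_d$ recursively, over any differential algebra.

By Lemma \ref{lem:orbit} there is a $q'$ such that, modulo $\cL_-$,
\[
h_i\equiv e^{-\ad m}(\Lambda_i+q+\alpha(q))=\Lambda_i+q'+\alpha(q').
\]
As $h_i\in\cH$, we get $q'\in\cM_-$, and then $\alpha(q')\in\cL^{>0}$. Hence $h_i\equiv\Lambda_i$ and $V_i\equiv\Ad_{g_i}\Lambda_i$ modulo $\cL_-$.
\end{proof}

By \eqref{qV} we may take $g=g_i$ in Lemma \ref{lem:tangent}, and we do so from now on. Put $D_i=\partial_i-\ad V_i$ and $\nabla_i=\partial_i-\ad h_i$, and let $\Pi_i$ be the operator \eqref{Pi} built from $D_i$. For any variation $\delta$ that commutes with $\partial_i$,
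\begin{equation}\label{var}
D_i\Ad_g=\Ad_g\nabla_i,\qquad \Ad_g^{-1}\delta V_i=\delta h_i+\nabla_i(g^{-1}\delta g).
\end{equation}

\begin{lemma}\label{lem:nabla}
The operator $\nabla_i$ preserves $\cH$, $\cH_-$ and $\cH\cap\cL_-^\perp$, and maps $\cM_-$ into $[\Lambda_i,\cM_-]$. It is bijective on $\cM$ and maps $\cN_i$ onto $\cM\cap\cL_-^\perp$.
\end{lemma}
\begin{proof}
Write $\nabla_i=\nabla'-A$, where $A=\ad\Lambda_i$ and $\nabla'=\partial_i-\ad(h_i-\Lambda_i)$. The operator $\nabla'$ preserves $\cH$, $\cM$, $\cL_-$ and $\cL_-^\perp$, and does not lower the degree. Also $A\cH=0$. Together with \eqref{contain} and $\cN_i\subset\cL_-^\perp$, this gives all the inclusions. On $\cM$ the inverse is $-\sum_{k\ge0}(A^{-1}\nabla')^kA^{-1}$, which converges because $A^{-1}$ raises the degree. Each term of this series maps $\cM\cap\cL_-^\perp$ into $\cN_i$.
\end{proof}

We say that the bracket \emph{restricts} to $\cO_i$ if all its Hamiltonian vector fields are tangent to the space of $\cO_i$-valued fields, that is, if $\Pi_i$ takes its values in $\cT_i$.

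\begin{theorem}\label{thm:poisson}
Let $t_i$ be regular. The bracket \eqref{Maillet} restricts to $\cO_i$ if and only if the splitting is coisotropic and $t_i$ is admissible. In that case $\Pi_i$ vanishes on $\cT_i^\perp$ and defines a local Poisson bracket $\{~,~\}_i$ on the fields $(p,u,q)(t_i)$, for which $V_i$ satisfies \eqref{Maillet}.

If $U\ne0$, the bracket never restricts to the fields with a prescribed constant value of $u$.
\end{theorem}
\begin{proof}
By \eqref{standing}, admissibility is equivalent to $\cL_-^\perp\subset\cE_i$.

Suppose that the bracket restricts. Then the coefficient of $\partial_i$ in $\Pi_i$, namely $s=P_+-P_-^*=P_+^*-P_-$, takes its values in $\cT_i$. So the image $\cL_+^\perp$ of $P_-^*=P_+-s$ lies in $\cL_+$. Similarly the image $\cL_-^\perp$ of $P_+^*=s+P_-$ lies in $\Ad_g\cE_i$, and hence in $\cE_i$. If $u$ is frozen, the summand $U$ disappears from $\cE_i$. The same inclusion then forces $U\subset\cH_-$, that is, $U=0$.

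Conversely, assume both conditions. The formula $\Pi_i=D_iP_+-P_-^*D_i$ shows that the image of $\Pi_i$ lies in $\cL_+$. The formula $\Pi_i=P_+^*D_i-D_iP_-$ and Lemma \ref{lem:nabla} show that it lies in $\Ad_g\cE_i$. So it lies in $\cT_i$.

If $F\in\cL_+^\perp$, then $F\in\cL_+$ and $D_iF\in\cL_+^\perp$, and the first of these formulas gives $\Pi_iF=0$. If $F\in\Ad_g\cE_i^\perp$, then $F\in\cL_-$ by admissibility and $D_iF\in\cL_-^\perp$ by Lemma \ref{lem:nabla}, and the second gives $\Pi_iF=0$. Thus $\Pi_i$ defines a skew-symmetric bracket of local functionals on $\cO_i$.

The functionals $\ell_F$ still satisfy \eqref{linear}, and hence the Jacobi identity. At a given field configuration the Jacobiator depends only on the three gradients, and every gradient is that of some $\ell_F$. So the Jacobi identity holds in general.
\end{proof}

Freezing $u$ is the direct analogue of the constraints of \cite{AC}. The last statement of the theorem explains why their construction does not carry over unchanged to non-ultralocal $r$-matrices.

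\subsection{From Hamiltonians to Lax partners}\label{sec:flows}

We keep $t_i$ regular and $g=g_i$. For every time $t_j$, regular or not, define
\begin{equation}\label{defVH}
V_i^{(j)}=P_+\Ad_{g}\Lambda_j,\qquad H_i^{(j)}=\int\big((X_j,h_i)+f_{ij}(u)\big)\,dt_i .
\end{equation}
In particular $V_i^{(i)}=V_i$. When $\cH$ is abelian, $\int h_i\,dt_i$ is the logarithm of the formal monodromy of $\partial_i-V_i$.

\begin{theorem}\label{thm:flows}
For each $j$ there is a unique derivation $\partial_j$ of $\cB_i$ that commutes with $\partial_i$ and satisfies $\partial_jV_i=D_iV_i^{(j)}$. These derivations commute, and for all $j,k$,
\begin{equation}\label{ZC}
\partial_jV_i^{(k)}-\partial_kV_i^{(j)}-[V_i^{(j)},V_i^{(k)}]=0,
\end{equation}
\begin{equation}\label{hj}
h_j:=\Ad_g^{-1}V_i^{(j)}-g^{-1}\partial_jg\in\Lambda_j+\cH_- .
\end{equation}
If the splitting is coisotropic and $t_i$ is admissible, then $\partial_j=\{\,\cdot\,,H_i^{(j)}\}_i$ and the $H_i^{(j)}$ are in involution.
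\end{theorem}
\begin{proof}
{\bf First step: existence.} Put $Q_j=\Ad_g\Lambda_j$. By \eqref{var},
\begin{equation}\label{DQ}
D_iQ_j=\Ad_g\partial_iv_j\in\cL_-^\perp .
\end{equation}
The element $D_iV_i^{(j)}=D_iQ_j-D_iP_-Q_j$ lies in $\cL_+$. By Lemma \ref{lem:nabla} it also lies in $\Ad_g(\partial_iv_j+\cH_-+[\Lambda_i,\cM_-])$. It therefore belongs to $\cT_i$ and defines $\partial_j$. Comparison with \eqref{cong} gives $\partial_jv_i=\partial_iv_j=C_j\partial_iv_i$, so that
\begin{equation}\label{hydro}
\partial_jv_k=C_kC_j\,\partial_iv_i=\partial_kv_j .
\end{equation}

{\bf Second step: zero curvature.} Denote the left-hand side of \eqref{ZC} by $\Theta_{jk}\in\cL_+$. By definition $h_j\in\Lambda_j+\cL_-$, and a gauge transformation gives
\begin{equation}\label{gauge}
\Ad_g^{-1}\Theta_{jk}=\partial_jh_k-\partial_kh_j-[h_j,h_k]+g^{-1}[\partial_j,\partial_k]g .
\end{equation}
We know that $\Theta_{ij}=0$ and $[\partial_i,\partial_j]=0$. Hence $\nabla_ih_j=\partial_jh_i\in\cH$. Since $\nabla_i$ is injective on $\cM$, this proves \eqref{hj}.

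By \eqref{hj} and \eqref{hydro}, the right-hand side of \eqref{gauge} now lies in $\cL_-$. So $\Theta_{jk}\in\cL_+\cap\cL_-=0$. Antisymmetrising $\partial_j\partial_kV_i=D_i\partial_jV_i^{(k)}-[D_iV_i^{(j)},V_i^{(k)}]$ gives $[\partial_j,\partial_k]V_i=D_i\Theta_{jk}=0$. Thus $[\partial_j,\partial_k]=0$.

{\bf Third step: Hamiltonians.} Put $\rho_{kj}=(X_j,h_k)+f_{kj}$ and $\eta=g^{-1}\delta g\in\cL_-$. Using \eqref{var}, $[\Lambda_j,h_i]=0$ and $v_j\in\cL_-^\perp$, we find
\[
(Q_j,\delta V_i)=(\Lambda_j,\delta h_i+\partial_i\eta)=(X_j,\delta h_i)+(v_j,\delta v_i)+\partial_i(X_j,\eta)=\delta\rho_{ij}+\partial_i(X_j,\eta).
\]
So $Q_j$ is a gradient of $H_i^{(j)}$. By \eqref{Pi} and \eqref{DQ}, $\Pi_iQ_j=D_iP_+Q_j=\partial_jV_i$.

Pairing \eqref{gauge} with $X_j$ gives $\partial_k(X_j,h_i)=\partial_i(X_j,h_k)$, and \eqref{hydro} gives $\partial_kf_{ij}=\partial_if_{kj}$. Hence $\partial_k\rho_{ij}=\partial_i\rho_{kj}$, and $\{H_i^{(j)},H_i^{(k)}\}_i=0$.
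\end{proof}

\subsection{Dual Hamiltonian formulation of an integrable PDE}\label{sec:dual}

Each regular time now has its own fields, flows and Lax matrices, and the number of fields varies with the time. Our first main theorem identifies all these hierarchies.

\begin{theorem}\label{thm:dual}
Let a splitting and a system of times be given.
\begin{enumerate}
\item For any two regular times $t_i,t_j$ there is a unique homomorphism $\Phi_{ij}:\cB_j\to\cB_i$ that fixes the functions of $(p,u)$, intertwines all the $\partial_k$, and sends $V_j^{(k)}$ to $V_i^{(k)}$ for all $k$. It is an isomorphism and sends $g_j$ to $g_i$. For any three regular times,
\[
\Phi_{ij}\Phi_{jk}=\Phi_{ik},\qquad\Phi_{ii}={\rm id}.
\]
\item Let the splitting be coisotropic and let $t_i,t_j$ be admissible. Then $\Phi_{ij}$ identifies the two Hamiltonian equations
\begin{equation}\label{dual}
\partial_jV_i=\{V_i,H_i^{(j)}\}_i\qquad\text{and}\qquad\partial_iV_j=\{V_j,H_j^{(i)}\}_j .
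\end{equation}
Both are the PDE $[\partial_i-V_i,\partial_j-V_j]=0$. The matrices $V_i$ and $V_j$ satisfy \eqref{Maillet} with the same $r$-matrix, for $\{~,~\}_i$ and $\{~,~\}_j$ respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $g_i=pe^m$. As a $\partial_j$-algebra, $\cB_j$ is freely generated by its fields. So there is a unique homomorphism $\Phi$ that intertwines $\partial_j$, fixes the functions of $(p,u)$, and sends $q$ to $(e^{\ad m}\Lambda_j)_\cM\bmod\cM_-$. By Lemma \ref{lem:orbit}, $\Phi V_j=V_i^{(j)}$. Conversely, by \eqref{qV}, this equality dictates the image of $q$. This gives uniqueness.

By \eqref{hj}, the factor $g_i$ diagonalises $\partial_j-\Phi V_j$. The uniqueness in Lemma \ref{lem:dress}, applied to the time $t_j$, gives $\Phi g_j=g_i$. Hence $\Phi V_j^{(k)}=V_i^{(k)}$ for all $k$. By \eqref{ZC},
\[
\Phi\,\partial_kV_j=\partial_jV_i^{(k)}-[V_i^{(j)},V_i^{(k)}]=\partial_k\Phi V_j .
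\]
The maps $\Phi\partial_k$ and $\partial_k\Phi$ are derivations along $\Phi$ that intertwine $\partial_j$. They agree on $V_j$, so they are equal.

Uniqueness now gives $\Phi_{ij}\Phi_{jk}=\Phi_{ik}$ and $\Phi_{ii}={\rm id}$. In particular $\Phi_{ji}$ is the inverse of $\Phi_{ij}$. Part 2 follows from part 1 and Theorems \ref{thm:poisson} and \ref{thm:flows}.
\end{proof}

By Theorem \ref{thm:poisson}, the hypotheses of part 2 are also necessary for the two brackets to exist as restrictions of \eqref{Maillet}. For skew $r$ they hold for every pair of regular times.

\subsection{Covariance: the two brackets are one Hamiltonian structure}\label{sec:cov}

An integrable PDE usually has many Hamiltonian structures. So \eqref{dual} does not yet show that $\{~,~\}_j$ is the transform of $\{~,~\}_i$ under the exchange of $t_i$ and $t_j$. We now prove that it is. Let the splitting be coisotropic and let $t_i,t_j$ be admissible. We identify $\cB_i$ and $\cB_j$, and call this algebra $\cB$.

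Let $\cR$ be any commutative $\cB$-algebra with commuting derivations $\partial_i,\partial_j$ compatible with those of $\cB$. One may take $\cR=\cB$. One may also take the smooth functions of $(t_i,t_j)$, with $\cB$ evaluated on a given solution. Let $\Omega$ be the module of variational one-forms with coefficients in $\cR$. It is free on the symbols $\partial_i^l\delta y$, where $y$ runs over the fields of $t_i$ and $l\ge0$. By Theorem \ref{thm:dual} it has the same description in terms of $t_j$. Both derivations act on $\Omega$ and commute with $\delta$.

The derivation $\partial_i$ raises the highest $l$ occurring in a nonzero one-form by exactly one. Hence
\begin{equation}\label{order}
\partial_i\theta=(F,\delta V_i)\quad\Longrightarrow\quad\theta=0\ \text{ and }\ F\in\cT_i^\perp .
\end{equation}
Integration by parts writes any $J\in\Omega$ as $(F,\delta V_i)+\partial_i\theta$, and by \eqref{order} $F$ is unique modulo $\cT_i^\perp$. The \emph{Hamiltonian vector field} $\xi_i[J]$ is the derivation $\cB\to\cR$ that commutes with $\partial_i$ and sends $V_i$ to $\Pi_iF$. It is well defined by Theorem \ref{thm:poisson}. We define $\xi_j[J]$ in the same way.

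A \emph{conserved linear current} is a pair $J_i,J_j\in\Omega$ with $\partial_jJ_i=\partial_iJ_j$. Such currents encode the solutions of the adjoint linearised equation. A Hamiltonian structure in the sense of \cite{KKVV} maps these to solutions of the linearised equation.

\begin{theorem}\label{thm:cov}
For every conserved linear current there are $F\in\cL$, with coefficients in $\cR$, and $\theta\in\Omega$ such that
\begin{equation}\label{oneF}
J_i=(F,\delta V_i)+\partial_i\theta,\qquad J_j=(F,\delta V_j)+\partial_j\theta .
\end{equation}
Moreover $\xi_i[J_i]=\xi_j[J_j]$. In particular, for every conservation law $\partial_j\rho_i=\partial_i\rho_j$ in $\cB$,
\begin{equation}\label{noether}
\Big\{\,\cdot\,,\int\rho_i\,dt_i\Big\}_i=\Big\{\,\cdot\,,\int\rho_j\,dt_j\Big\}_j\qquad\text{as derivations of }\cB .
\end{equation}
\end{theorem}
\begin{proof}
{\bf First step: choice of the gradient.} Write $J_i=(F,\delta V_i)+\partial_i\theta$. Subtracting $(\partial_i\theta,\partial_j\theta)$ from the current, we may assume that $\theta=0$. Decompose
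\[
D_iF=y_i+\Ad_g(w_i+\mu),\qquad y_i\in\cL_+^\perp,\quad w_i\in\cH\cap\cL_-^\perp,\quad\mu\in\cM\cap\cL_-^\perp .
\]
By Lemma \ref{lem:nabla} and \eqref{tangent}, $\Ad_g\nabla_i^{-1}\mu\in\cT_i^\perp$. Subtracting this element from $F$, we may assume that $\mu=0$.

{\bf Second step: the same gradient serves for $t_j$.} By \eqref{cong}, for $k=i,j$,
\[
(\Ad_gw,\delta V_k)=(\bar w,\delta v_k)\qquad\text{for all }w\in\cH\cap\cL_-^\perp .
\]
Recall that $\delta v_j=C_j\delta v_i$ with $C_j$ self-adjoint. It follows that
\[
(D_iF,\delta V_j)=(\bar w_i,C_j\delta v_i)=(\Ad_gC_j\bar w_i,\delta V_i).
\]
The variation of the zero curvature equation is $D_j\delta V_i=D_i\delta V_j$. Therefore
\[
\partial_i\big(J_j-(F,\delta V_j)\big)=\partial_j(F,\delta V_i)-\partial_i(F,\delta V_j)=(D_jF-\Ad_gC_j\bar w_i,\delta V_i).
\]
Now \eqref{order} gives $J_j=(F,\delta V_j)$, which is \eqref{oneF}. Combined with \eqref{tangent}, it also gives
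\[
D_jF=y_j+\Ad_g(w_j+\nu),\qquad y_j\in\cL_+^\perp,\quad w_j\in C_j\bar w_i+\cK,\quad\nu\in\cN_i .
\]
Since $[D_i,D_j]=0$, we have
\[
(D_iy_j-D_jy_i)+\Ad_g(\nabla_iw_j-\nabla_jw_i+\nabla_i\nu)=0 .
\]
The first term lies in $\cL_+^\perp$. The second lies in $\cL_-^\perp$, by Lemma \ref{lem:nabla}. So both vanish. The $\cM$-part and the $\cH$-part of the second then give
\begin{equation}\label{wclosed}
\nu=0,\qquad\nabla_iw_j=\nabla_jw_i .
\end{equation}

{\bf Third step: comparison of the vector fields.} Put $\xi_k=\xi_k[J_k]$ and $\zeta=-\Ad_g^{-1}P_-F\in\cL_-$. For $k=i,j$, the last expression in \eqref{Pi} gives
\begin{equation}\label{xik}
\xi_kV_k=\Pi_kF=\Ad_g(w_k+\nabla_k\zeta).
\end{equation}
By \eqref{var} this reads $\xi_kh_k+\nabla_k(g^{-1}\xi_kg)=w_k+\nabla_k\zeta$. We take the $\cM$-part, and the $\cH$-part modulo $\cH_-$, and obtain
\[
(g^{-1}\xi_kg)_\cM=\zeta_\cM,\qquad\xi_kv_k=\bar w_k .
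\]
By \eqref{bij}, the first equality gives $\xi_ig=\xi_jg$. Since $\bar w_j=C_j\bar w_i$, the second gives $\xi_iv_j=\xi_jv_j$. As $V_j=P_+\Ad_g(X_j+v_j)$, we conclude that $\xi_iV_j=\xi_jV_j$.

It remains to show that $\xi_i$ commutes with $\partial_j$. Apply $\xi_i$ to $\partial_jV_i=D_iV_j$, and use \eqref{xik}, \eqref{wclosed} and $[\nabla_i,\nabla_j]=0$. This gives
\[
[\xi_i,\partial_j]V_i=D_i\,\xi_iV_j-D_j\,\xi_iV_i=\Ad_g\big(\nabla_iw_j-\nabla_jw_i+[\nabla_i,\nabla_j]\zeta\big)=0 .
\]
The derivation $[\xi_i,\partial_j]$ commutes with $\partial_i$, so it is zero. Thus $\xi_i$ and $\xi_j$ both commute with $\partial_j$ and agree on $V_j$. They are therefore equal. Equation \eqref{noether} is the case $\cR=\cB$, $J_k=\delta\rho_k$.
\end{proof}

\section{Examples}

\subsection{Recovering known results: the AKNS hierarchy, and its second bracket}

Take the splitting (a) with $\fg={\rm sl}(2,\CC)$, the trace form, $\fh=\CC\sigma_3$ and $\Lambda_k=\lambda^k\sigma_3$ for $k\ge1$. Both $B$ and $\cU$ are points, and $q$ consists of the $2k$ fields $b_l,c_l$ of \cite{AC}. Up to the normalisation of the bracket, part 2 of Theorem \ref{thm:dual} is their duality theorem.

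Now twist by $\chi=\lambda$, so that $(X,Y)$ is the constant term of $\Tr XY$. The bracket becomes non-ultralocal and $U=\CC\sigma_3$. The times $\Lambda_k=(\lambda^k+u)\sigma_3$ are all admissible. For $x=t_1$ and $t=t_2$ we have
\[
V_x=\begin{pmatrix}\lambda+u&b\\c&-\lambda-u\end{pmatrix},\qquad
V_t=\lambda^2\sigma_3+\lambda\begin{pmatrix}0&b\\c&0\end{pmatrix}+N,\qquad
N=\begin{pmatrix}u-\frac12bc&b_2\\c_2&\frac12bc-u\end{pmatrix}.
\]
The zero curvature equation gives $b_2=\frac12(\partial_x-2u)b$ and $c_2=-\frac12(\partial_x+2u)c$, together with
\[
u_t=u_x,\qquad b_t=\tfrac12(\partial_x-2u)^2b+2ub-b^2c,\qquad c_t=-\tfrac12(\partial_x+2u)^2c-2uc+bc^2 .
\]
The locus $u=0$ is the unreduced NLS system. It is invariant under the flow, but by Theorem \ref{thm:poisson} neither bracket restricts to it.

The equal-time bracket is the affine ${\rm sl}(2,\CC)$ current algebra of $(u,b,c)$. We read its dual from \eqref{linear}. The matrix $N$ commutes with $b$ and $c$, and
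\[
\{b(t),c(t')\}_t=2\delta(t-t'),\qquad\Big\{N,\int\Tr(GN)\,dt\Big\}_t=\partial_tG-[N,G]
\]
for any test function $G$. The $x$-evolution is generated by $\int(bc_2+b_2c+u^2)\,dt$, where $u=N_{11}+\frac12bc$.

\subsection{An elliptic example: the anisotropic Landau--Lifshitz equation}

Let $\fg=\CC^3$, with the vector and scalar products and the standard basis $e_\alpha$. Let $-2J_\alpha$ be the values of the Weierstrass function $\wp$ at the half-periods, and $J={\rm diag}(J_1,J_2,J_3)$. Put
\[
w_\alpha(z)=\sqrt{\wp(z)+2J_\alpha}=z^{-1}+J_\alpha z+O(z^3),\qquad r(z,z')=\sum_\alpha w_\alpha(z-z')\,e_\alpha\otimes e_\alpha .
\]
This is Sklyanin's elliptic $r$-matrix, a case of (b). Take $\fh=\CC e_3$ and $\Lambda_k=z^{-k}e_3$. Every $t_k$ with $k\ge1$ is admissible. Write $\Ad_ge_3=S+zT+\cdots$, so that $S\cdot S=1$ and $S\cdot T=0$. For $x=t_1$ and $t=t_2$,
\[
V_x=\sum_\alpha S_\alpha w_\alpha e_\alpha,\qquad V_t=\sum_\alpha(T_\alpha w_\alpha-S_\alpha w_\alpha')e_\alpha .
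\]
The polar part of the zero curvature equation reads
\begin{equation}\label{LLx}
S_x=S\times T,\qquad T_x=S_t-2S\times JS .
\end{equation}
Eliminating $T=-S\times S_x$ gives the Landau--Lifshitz equation $S_t=-S\times S_{xx}+2S\times JS$. Its usual Hamiltonian form is
\[
\{S_\alpha(x),S_\beta(x')\}_x=-\varepsilon_{\alpha\beta\gamma}S_\gamma\,\delta(x-x'),\qquad H_1^{(2)}=\int\big(\tfrac12S_x\cdot S_x+S\cdot JS\big)dx .
\]
In the dual form the components of $S$ commute, and
\[
\{T_\alpha(t),T_\beta(t')\}_t=-\varepsilon_{\alpha\beta\gamma}T_\gamma\,\delta(t-t'),\qquad\{T_\alpha(t),S_\beta(t')\}_t=-\varepsilon_{\alpha\beta\gamma}S_\gamma\,\delta(t-t'),
\]
\[
H_2^{(1)}=\int\big(\tfrac12T\cdot T-S\cdot JS-e_3\cdot p^{-1}p_t\big)dt,\qquad S=\Ad_pe_3 .
\]
The last term has variation $-\int(S\times S_t)\cdot\delta S\,dt$, and Hamilton's equations reproduce \eqref{LLx}. For the isotropic case, compare \cite{Fi}.

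\subsection{Non-ultralocal examples: sigma models with a twist function}

Let $\fg$ be semisimple and $\fh$ a Cartan subalgebra. Take the rational splitting with poles in $\Sigma\subset\CC$. Twist it by a rational function $\chi$ that has a simple pole at each point of $\Sigma$ and no other pole on the Riemann sphere. Then $U=\bigoplus_az_a^{-1}\fh$, where $z_a=\lambda-a$.

Put $\Lambda_x=u$ and $\Lambda_t=v=\operatorname{grad}f(u)$. Both times are admissible on any ball $\cU\subset U$ where the Hessian of $f$ is invertible and all components $u_a,v_a\in\fh$ are regular. The Lax pair is
\[
V_x=\sum_a\frac{j_a}{\lambda-a},\qquad V_t=\sum_a\frac{k_a}{\lambda-a},\qquad j_a=\Ad_{p_a}u_a,\quad k_a=\Ad_{p_a}v_a .
\]
The Hamiltonian $\int f\,dx$ is a function of the spectra of the $j_a$. Such Hamiltonians include those of the affine Gaudin models \cite{LMV,DLMV}. By Theorem \ref{thm:dual}, $V_t$ obeys the Maillet bracket at equal $x$ with the same twist function, and the $x$-evolution is generated by the Legendre transform $\int((u,v)-f)\,dt$.

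For instance, take $\Sigma=\{\pm1\}$, $\chi=\lambda^2/(\lambda^2-1)$ and $f=\langle j_+,j_+\rangle+\langle j_-,j_-\rangle$. Then $k_\pm=\pm j_\pm$, and we obtain the principal chiral model
\[
(\partial_t-\partial_x)j_+=[j_+,j_-]=-(\partial_t+\partial_x)j_- .
\]
Theorem \ref{thm:cov} applies to it wherever $j_\pm$ are regular semisimple. The same construction works for the elliptic splittings, with $\chi$ an elliptic function.

\section{Discussion and conclusion}

\subsection{Covariance}

Let $\mathbf V=V_i\,dt_i+V_j\,dt_j$ be the Lax connection and put $d_{\mathbf V}=d-\ad\mathbf V$. Theorem \ref{thm:cov} says that every conserved linear current equals $(F,\delta\mathbf V)$ up to an exact term, and that it generates the variation
\[
\xi\,\mathbf V=\big(P_+^*\,d_{\mathbf V}P_+-P_-^*\,d_{\mathbf V}P_-\big)F .
\]
No choice of time enters this formula. Its two components are the two dual brackets. The proof uses no Lagrangian or symplectic form, which is why the $\delta'$ term is no obstacle. We have not constructed a multisymplectic bracket of the kind used in \cite{CS1}.

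\subsection{Multiple hierarchies}

Section 5.3 of \cite{AC} considers the following process. One computes the partners of a Lax matrix, makes one of them the new space matrix, computes its partners, and continues. By Theorem \ref{thm:dual}, the substitution accumulated along a chain of regular times $t_{i_0},\dots,t_{i_s}$ is $\Phi_{i_0i_s}$, whatever the intermediate times. It sends the $k$-th partner found at the end of the chain to $V_{i_0}^{(k)}$. The resulting lattice is therefore flat, and up to these substitutions the process closes after one step.

The same section asks how duality relates to compatible Poisson brackets in the sense of Magri. Take a skew splitting with $\fp=\cL^0$, trivial automorphisms $\tau_a$ and abelian $\fh_a$. Fix integers $d_a\ge0$, and put $U=\bigoplus_a\bigoplus_{l=1}^{d_a}z_a^{-l}\fh_a$. Consider the times $\Lambda_i=X_i+c_iu$, with $u\in\cU\subset U$, where $c_i$ acts by a scalar at each point of $\Sigma$.

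\begin{corollary}
Let $t_i,t_j$ be regular, with pole orders at least $d_a$. Each function $\chi$ as in {\rm(d)} with poles of exact orders $d_a$ gives a pair of dual Hamiltonian formulations, to which Theorem \ref{thm:cov} applies. The PDE does not depend on $\chi$. On either side, any two of these brackets are compatible.
\end{corollary}
\begin{proof}
For each such $\chi$, the space $U$ satisfies \eqref{standing}, the $c_i$ are self-adjoint and commute, and both times are admissible. The definitions of $\cO_i$, $V_i^{(j)}$ and $\partial_j$ involve the bilinear form only through $U$, so they do not depend on $\chi$. As in \cite{RSTS}, the bracket \eqref{Maillet} is linear in $\chi$. Finally, $\chi+s\chi'$ has the same pole orders for all but finitely many $s$. The Jacobi identity is polynomial in $s$, so it holds for all $s$.
\end{proof}

\subsection{Outlook}

Our results are local on the phase space and require regularity. A direction whose Lax matrix has no pole at some point of $\Sigma$, such as a light-cone direction, is allowed as a flow but not as the space variable. Dynamical $r$-matrices are not covered, and neither are models whose Maillet bracket holds only modulo gauge constraints. For splittings that are not coisotropic, part 1 of Theorem \ref{thm:dual} still identifies the PDEs. Theorem \ref{thm:poisson} shows, however, that a Hamiltonian duality for them cannot come from restricting \eqref{Maillet}. It would be interesting to know whether a nonlocal reduction provides one.

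\end{document}
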